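# A short proof of the Boij–Zanello theorem on level algebras of type two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boij and Zanello found h-vectors of codimension three that force a level algebra of type two to fail the weak Lefschetz property, and they described all level algebras with these h-vectors. We give a short proof of their full theorem, valid over any infinite field. It uses only Macaulay duality, rank–nullity and semicontinuity. We also give a computer-free proof that these h-vectors occur for level sets of points in $\mathbf P^3$.

## 1. Introduction

Let $k$ be an infinite field and $R=k[x,y,z]$. Let $S$ be the graded dual of $R$, with basis $X^aY^bZ^c$ dual to the monomials. The variable $x$ acts by lowering the exponent of $X$ by one, and kills the monomial if that exponent is zero. The variables $y$ and $z$ act similarly. In characteristic zero, rescaling the basis by factorials turns this action into differentiation.

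A *pencil* is a two-dimensional subspace $V\subseteq S_e$. By Macaulay duality [IK], the map $V\mapsto A=R/\operatorname{Ann}V$ is a bijection from pencils to artinian level quotients of $R$ of type two and socle degree $e$. The module $M=RV$ is the graded dual of $A$. In particular,
$$h_d(V):=\dim A_d=\dim M_d,\qquad M_d=R_{e-d}V.$$
The algebra $A$ has the *weak Lefschetz property* (WLP) if some linear form gives maps $A_d\to A_{d+1}$ of maximal rank for all $d$.

For $e\ge1$, let $\mathcal F_e\subseteq \operatorname{Gr}(2,S_e)$ consist of the pencils $\langle F,G\rangle$ such that
$$lF=0,\qquad lmG=0$$
for some nonzero linear forms $l,m$, possibly proportional. Put
$$h^{(e)}_d=\min\{2d+1,\ e+2,\ 3(e-d)+2\},\qquad 0\le d\le e .$$
For example, $h^{(9)}=(1,3,5,7,9,11,11,8,5,2)$. Statements about varieties are understood over $\bar k$.

**Theorem 1** (Boij–Zanello [BZ, Theorem 3.2], in characteristic zero)**.**

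* **(a)** *For $e\ge6$, every level algebra with h-vector $h^{(e)}$ belongs to $\mathcal F_e$.*
* **(b)** *For odd $e\ge9$ and even $e\ge12$, no level algebra with h-vector $h^{(e)}$ has the WLP.*
* **(c)** *$\mathcal F_e$ is an irreducible variety, and its general member has h-vector $h^{(e)}$.*
* **(d)** *For $e\ge3$, $\dim\mathcal F_e=3(e+1)$.*

The restriction in (d) is necessary, since for $e\le2$ the whole Grassmannian has smaller dimension.

### Previous work

Zanello [Za] found level algebras of codimension three and type at least three without the WLP. Migliore [Mi] obtained such examples from sets of points. Theorem 1 settled type two. In characteristic zero these examples cannot be monomial [BMMNZ, Theorem 6.2]. The proof in [BZ] is the only proof of Theorem 1 that I know of.

### What is new

The two longest parts of the original proof are removed.

1. **The generic h-vector.** In [BZ], the whole h-vector of one pencil with rounded exponents is computed. There are six cases according to $e \bmod 6$, of which one is written out. That case involves three ranges of degrees and Macaulay's growth theorem. We use a different pencil for each degree $d$, chosen so that $h_d$ can be read off. No congruence cases, degree ranges or growth theorem are needed.

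2. **The classification.** In [BZ], the authors first show that the linear relation between $F$ and $G$ has a special form, by integrating $F$ and $G$ to a form of degree $e+1$ and counting its derivatives. They then count quadratic relations to factor the quadric. We observe that this second count, applied to an arbitrary linear relation, gives both conclusions at once.

In addition, the failure of the WLP is read off from the same rank–nullity identity that gives the h-vector.

The upper bounds and the parameter count below follow [BZ], and are proved here in full. Identity (1) below is dual to a standard exact sequence (see [MZ, Lemma 3], where it is credited to Stanley). Proving a generic rank statement one degree at a time is a familiar device; compare the theory of compressed algebras [FL, Ia].

Section 2 contains the entire proof of Theorem 1. Section 3 is a supplement on sets of points.

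## 2. Proof of Theorem 1

We use one elementary fact. If $f$ is a nonzero linear or quadratic form, then $(R/f)_n$ has dimension $n+1$ or $2n+1$, respectively. This is also the dimension of $S_n\cap\ker f$, which is its dual. When $fH=0$, it is an upper bound for the dimension of $R_nH$, which is a quotient of $(R/f)_n$.

Throughout, $i=e-d$.

### Step 1. Proof of (a)

Let $e\ge6$. A level algebra with h-vector $h^{(e)}$ comes from a pencil $V$ with
$$h_2=5,\qquad h_{e-1}=5,\qquad h_{e-2}=8 .$$
Since $h_2=5$, some quadric $q\ne0$ kills $V$. Let $N_j$ be the kernel of the surjection $R_j\otimes V\to M_{e-j}$. Then $\dim N_1=6-5=1$ and $\dim N_2=12-8=4$.

Let $\rho$ span $N_1$. The subspaces $R_1\rho$ and $q\otimes V$ of $N_2$ have dimensions $3$ and $2$, so they meet nontrivially. Thus
$$m\rho=q\otimes F\qquad\text{for some nonzero } m\in R_1,\ F\in V .$$
Extend $F$ to a basis $F,G$ of $V$, and write $\rho=l\otimes F+l'\otimes G$. Comparing coefficients gives $q=lm$ and $l'=0$. Hence $lF=0$ and $lmG=0$, so $V\in\mathcal F_e$.

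### Step 2. Upper bounds, and proof of (b)

Let $V=\langle F,G\rangle\in\mathcal F_e$. Since $lm$ kills $M$, we have $h_d\le 2d+1$. Also
$$h_d\le\dim R_iF+\dim R_iG\le(i+1)+(2i+1)=3i+2 .$$
Rank–nullity for the action of $l$ on $M_d$ gives
$$h_d=\dim lM_d+\dim(M_d\cap\ker l).\tag{1}$$
The second term is at most $d+1$. Since $lM_d=R_i(lG)$ and $m$ kills $lG$, the first term satisfies
$$\dim lM_d\le i+1 .\tag{2}$$
So $h_d\le e+2$. Altogether, $h_d\le h_d^{(e)}$ on $\mathcal F_e$.

Now suppose that a linear form $L$ is injective from $A_d$ to $A_{d+1}$, where $d<e$. Dually, $M_d=LM_{d+1}$, so $lM_d$ is an image of $lM_{d+1}$. By (2) in degree $d+1$, we get $\dim lM_d\le i$. Then (1) gives $h_d\le e+1$.

Consequently the WLP fails whenever $h_d=h_{d+1}=e+2$. We have $h_d^{(e)}=e+2$ exactly when
$$\frac{e+1}{2}\le d\le \frac{2e}{3}.$$
For odd $e\ge9$ and even $e\ge12$, this interval contains both $\lfloor e/2\rfloor+1$ and $\lfloor e/2\rfloor+2$. Together with (a), this proves (b).

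### Step 3. In each degree, some member of $\mathcal F_e$ attains the bound

In degrees $0$ and $e$, every member does. For $0<d<e$, take
$$F=Y^iZ^d,\qquad G=X^dZ^i+Y^{d+1}Z^{i-1},\qquad l=x,\quad m=y .$$
We read off the two terms of (1).

The space $xM_d$ is spanned by the degree $d-1$ divisors of $xG=X^{d-1}Z^i$. There are $\min\{d,i+1\}$ of them.

The space $M_d\cap\ker x$ contains the degree $d$ divisors of $F=Y^iZ^d$ and of $yG=Y^dZ^{i-1}$. In the list
$$Z^d,\ YZ^{d-1},\ \dots,\ Y^d,$$
these are the first $i+1$ and the last $i$ entries, respectively (or all entries, if the list is shorter). Together they number $\min\{d+1,2i+1\}$. Hence
$$h_d\ \ge\ \min\{d,i+1\}+\min\{d+1,2i+1\}\ \ge\ h_d^{(e)}.\tag{3}$$
The last inequality holds because the sum is one of $2d+1$, $e+2$, $3i+2$ and $e+i+1$, and $i\ge1$.

### Step 4. Proof of (c) and (d)

Let $T$ parametrize the following successive choices:

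* a pair $([l],[m])\in\mathbf P^2\times\mathbf P^2$;
* a line $\langle F\rangle$ in $S_e\cap\ker l$, a space of dimension $e+1$;
* a line $V/\langle F\rangle$ in $(S_e\cap\ker lm)/\langle F\rangle$, a space of dimension $2e$.

These dimensions are constant, so $T$ is a tower of projective bundles. It is irreducible and projective, its $k$-points are dense, and
$$\dim T=4+e+(2e-1)=3(e+1).$$
Its image in the Grassmannian is $\mathcal F_e$, which is therefore closed and irreducible.

For each $d$, the rank condition $h_d(V)\ge h_d^{(e)}$ defines an open subset of $\mathcal F_e$, which is nonempty by Step 3. By irreducibility, these finitely many open sets have dense intersection. On this intersection $h(V)=h^{(e)}$, by Step 2. This proves (c).

Finally, let $e\ge3$ and let $V\in\mathcal F_e$ have h-vector $h^{(e)}$. Then $h_{e-1}=h_2=5$, so $N_1$ and $(\operatorname{Ann}V)_2$ are one-dimensional. For any point of $T$ above $V$, they are spanned by $l\otimes F$ and $lm$, respectively. So $V$ determines $[l]$, $[F]$ and $[m]$. Thus $T\to\mathcal F_e$ is generically injective, which proves (d). ∎

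## 3. Supplement: level sets of points

Boij and Zanello also realized $h^{(e)}$ by a level set of points [BZ, Theorem 4.1]. Their proof specializes a free resolution in nine variables computed with Macaulay2. We prove the same existence statement by listing the points of a different configuration. We do not reprove their assertion about their particular ideal.

As in [Mi] and [BZ], the points lie on two planes. The construction adapts the classical lifting of monomial ideals [GGR] to an ideal with one binomial generator.

**Theorem 2.** *Let $k$ be algebraically closed of characteristic zero, and let $e\ge3$. There is a reduced level set of points in $\mathbf P^3$ of type two with h-vector $h^{(e)}$. For odd $e\ge9$ and even $e\ge12$, none of its artinian reductions has the WLP.*

*Proof.* Put $a=\lfloor e/3\rfloor$, $b=\lfloor 2e/3\rfloor$ and $c=\lceil e/2\rceil$. Then
$$1\le a<c\le b<e,\qquad 2a\le b\le 2a+1,\qquad e-1\le a+b\le e .$$

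**The artinian algebra.** Let $V\in\mathcal F_e$ be spanned by
$$F=Y^aZ^{e-a},\qquad G=X^cZ^{e-c}+Y^{b+1}Z^{e-b-1}.$$
Both forms are killed by
$$I=(xy,\ \ x^{c+1},\ \ xz^{e-c+1},\ \ z^{e-a+1},\ \ y^{a+1}z^{e-b},\ \ y^{b+1}-x^cz^{b+1-c}).$$

Let $O$ be the set of monomials dividing one of
$$x^cz^{e-c},\qquad y^az^{e-a},\qquad y^bz^{e-b-1}.$$
The binomial generator of $I$ lets us lower any exponent of $y$ that exceeds $b$. A monomial with $y$-exponent at most $b$ either lies in $O$ or is divisible by one of the five monomial generators. So $O$ spans $R/I$.

On the other hand, counting the divisors of $xG$, $F$ and $yG$ in (1), as in Step 3, gives $h_d(V)\ge|O_d|$. Hence $I=\operatorname{Ann}V$, and $O$ is a basis of $R/I$. In particular, $R/I$ is level of type two.

**Its h-vector.** Let $0<d<e$. The elements of $O_d$ divisible by $x$ correspond to the degree $d-1$ divisors of $x^{c-1}z^{e-c}$. The two exponents sum to $e-1$ and differ by at most one, so there are $\min\{d,i+1\}$ such divisors.

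The other elements of $O_d$ are the $y^jz^{d-j}$ with $j\in[0,d]$ and
$$j\in[a-i,\,a]\cup[b-i+1,\,b].$$
If $i\le a$, these two intervals are disjoint and lie in $[0,d]$. If $i>a$, they cover all integers in $[0,d]$. So there are $\min\{d+1,2i+1\}$ such elements. By the second inequality in (3) and Step 2, $h(V)=h^{(e)}$.

**The points.** Let $p=y(y-1)\cdots(y-a)$. Choose $u,v,t\in k[z]$ of degrees $e-b$, $b+1-c$ and $c-a$, with $u,v$ monic and $uvt$ squarefree.

The polynomial $y^{b-a}p+\gamma$ is squarefree for all but finitely many $\gamma\in k$. After rescaling $t$, we may therefore assume that $y^{b-a}p+v(\zeta)t(\zeta)$ is squarefree for every root $\zeta$ of $u$.

Up to nonzero scalars, the generators of $I$ are the top-degree forms of
$$xy,\qquad x(x^c-t),\qquad xuv,\qquad uvt,\qquad pu,\qquad y^{b-a}p-(x^c-t)v .$$
These six polynomials vanish on each of the following three disjoint subsets of $k^3$.

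| Equations | Number of points |
|---|---|
| $y=0,\quad uv=0,\quad x^c=t$ | $c(e-c+1)$ |
| $x=0,\quad u=0,\quad y^{b-a}p+vt=0$ | $(b+1)(e-b)$ |
| $x=0,\quad vt=0,\quad p=0$ | $(a+1)(b-a+1)$ |

The first number counts the elements of $O$ divisible by $x$. The second and third count the remaining elements of $O$ whose $z$-exponent is less than $e-b$ and at least $e-b$, respectively. So the union $\Gamma$ of the three sets has $|O|=\dim R/I$ points.

View $\Gamma$ in the chart $w=1$ of $\mathbf P^3$. Its artinian reduction by $w$ is $R/J$, where $J$ is generated by the top-degree forms of all polynomials vanishing on $\Gamma$. This reduction has dimension $|\Gamma|$. Since $I\subseteq J$, it follows that $I=J$.

Thus $\Gamma$ is level of type two with h-vector $h^{(e)}$. The same then holds for its reduction by any linear nonzerodivisor, and Theorem 1(b) applies. ∎

The polynomials $u,v,t$ can be chosen with rational coefficients. The construction therefore gives a reduced level subscheme with these properties over every field of characteristic zero.
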